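\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\II}{\mathbb I}
\newcommand{\uI}{\underline I}

\title{Exact statistical analysis for multi-arm response-adaptive trials:\\ Independent pivots from one-arm calculations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exact analysis of a response-adaptive trial by enumeration is feasible with two arms. Every further arm adds a nuisance parameter and two dimensions to the state space. Both obstacles are removed here for the class of \emph{separable} procedures, which contains the Gittins index rule, fixed-horizon upper confidence bound rules and doubly adaptive biased coin designs. Each arm is shown to have a pivot that involves only its own success rate and is computed from a one-arm model. Although the arms compete for participants, their pivots are exactly uniform and exactly independent, for every trial size and number of arms. This gives exact confidence intervals and an exact Dunnett test, also when the control is allocated adaptively. For index rules and $n$ participants, all pivots follow from recursions with $O(n^2)$ operations in total. For a standard upper confidence bound rule and for the biased coin design, the intervals attain the Wald length asymptotically, and the test has the local power of a balanced trial up to an arbitrarily small loss. For the minimax-optimal MOSS rule, whose allocations are unstable, the interval for an arm with $N$ participants has length at most $C/\sqrt N$ for every data set. In contrast, conditioning on a sufficient statistic, which works well with two arms, can reduce the limiting power with many arms to at most twice the significance level.\footnote{\textbf{Abbreviations:} CX: conditional exact, DBCD: doubly adaptive biased coin design, MOSS: minimax optimal strategy in the stochastic case, RA: response-adaptive, UCB: upper confidence bound, UX: unconditional exact.}
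\end{abstract}

\noindent\textbf{Keywords:} Confidence interval, Dunnett test, Exact test, Index procedure, Multi-arm trial, Nuisance parameter

\section{Introduction}

Comparing several treatments with one shared control is among the most economical uses of a randomized experiment. It is also where \emph{response-adaptive} (RA) allocation has most to offer, since participants can be moved from poor arms to promising ones (Villar et al., 2015; Robertson et al., 2023). The group sizes then depend on the outcomes, and the usual tests and confidence intervals lose their guarantees.

In this paper a test or confidence set is called \emph{exact} if its error probability is at most the nominal level for all parameter values, at the actual trial size. Baas et al.\ (2024) made exact tests practical for two-arm RA trials with binary outcomes, by running a forward recursion over all possible $2\times2$ tables. They left open multi-arm trials, non-inferiority hypotheses and confidence intervals, and expected computation to be the main obstacle to the first of these. With a control, $K$ experimental arms and $n$ participants, the recursion has of order $n^{2K+1}$ final states. Moreover, the null distribution for one comparison depends on the success rates of all the other arms.

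Current practice relies on simulation at selected parameter values, which gives no guarantee at the remaining values, or on normal approximations. The standard justification of the latter is \emph{stability}, meaning that the group sizes are asymptotically deterministic. Stability is now known to be incompatible with minimax-optimal participant benefit (Chen and Lu, 2026; Halder et al., 2026).

We study procedures that can be run as a queue, in which each arm asks for participants at times determined by its own results. Our contributions are the following. (1)~We prove that such a trial yields exactly independent uniform pivots, each computed from a one-arm model (Theorem~\ref{thm:main}). No stability or smoothness is needed. (2)~We obtain exact confidence intervals, and exact many-to-one tests with arbitrary margins and strong familywise error control (Corollary~\ref{cor:exact}). (3)~We prove that the intervals have length of the fixed-sample order for a class of index procedures that includes unstable, minimax-optimal ones (Theorem~\ref{thm:length}). (4)~We prove that exactness is free to first order for a standard deterministic and a standard randomized procedure (Theorem~\ref{thm:eff}). (5)~We show that the conditional test recommended by Baas et al.\ (2024) can lose nearly all its power when extended to many arms (Theorem~\ref{thm:cx}). The difficulty of the multi-arm problem is therefore statistical as well as computational. Thompson sampling lies outside our class.

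Section~\ref{sec:lit} reviews earlier work. Section~\ref{sec:exact} gives the model, the main theorem and the exact tests. Section~\ref{sec:eff} studies length and power, Section~\ref{sec:cx} makes the comparison with conditional tests, and Section~\ref{sec:disc} concludes. Proofs are in Appendix~\ref{app:proofs}.

\section{Exact and asymptotic inference with several arms}\label{sec:lit}

\emph{Conditional exact} (CX) and \emph{unconditional exact} (UX) tests for RA designs go back to Wei et al.\ (1990) and Begg (1990). A CX test removes nuisance parameters by conditioning, and a UX test by maximizing over them. For two arms, Baas et al.\ (2024) found that conditioning on the total number of successes often gives the highest power. Nair and Janson (2023) developed resampling methods for conditional tests with general adaptively collected data.

A second approach reweights the observations. Robertson and Wason (2019) obtained strong familywise error control in this way for normal outcomes with known variance, and Hadad et al.\ (2021) gave asymptotic intervals for general outcomes. These methods cover more procedures than ours. They lose little when the final group sizes can be forecast, but can lose much power otherwise. Our construction needs no forecast. Confidence sequences are valid under every sampling rule, at the price of an iterated-logarithm factor in length (Howard et al., 2021).

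A third approach derives limit laws for particular procedures. Normal limits hold for the \emph{doubly adaptive biased coin design} (DBCD; Hu and Zhang, 2004) and for \emph{upper confidence bound} (UCB) rules (Han et al., 2024). Praharaj and Khamaru (2025) proved that the MOSS rule of Audibert and Bubeck (2009) is unstable, and Han (2026) found non-normal limits under Thompson sampling.

Several ingredients below are classical. The description of an index rule by running minima, and the resulting product formulas, come from the theory of the Gittins index (Whittle, 1980; Weber, 1992). The use of exponential clocks is due to Athreya and Karlin (1968). Separability is close to the independence of irrelevant options with which Nie et al.\ (2018) studied bias. Ordering outcomes by sample size is standard after a sequential test (Siegmund, 1978; Jennison and Turnbull, 1983), and our pair of pivots is a transform in the sense of Rosenblatt (1952). Priority sampling offers an analogy: there a common data-dependent threshold leaves estimators uncorrelated (Duffield et al., 2007). To our knowledge, the exact independence in Theorem~\ref{thm:main} and its consequences are new.

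\section{Exact analysis for separable procedures}\label{sec:exact}

Section~\ref{sec:model} states the model and Section~\ref{sec:sep} defines separable procedures, with three examples. Section~\ref{sec:piv} contains the main theorem, which Section~\ref{sec:tests} turns into intervals and tests. We write $\Phi$ for the standard normal distribution function, $z_\alpha=\Phi^{-1}(1-\alpha)$, $\sigma(t)=\sqrt{t(1-t)}$ and $\inf\emptyset=\infty$. The length of a set means its diameter.

\subsection{Multi-arm response-adaptive design with binary data}\label{sec:model}

The arms are $k=0,\dots,K$, where arm $0$ is the control. The $m$th participant allocated to arm $k$ has outcome $Y_{k,m}$. The outcomes are independent Bernoulli variables with success rates $\theta_k\in(0,1)$, and $S_{k,m}=Y_{k,1}+\dots+Y_{k,m}$. Indexing outcomes by arm in this way gives the same law for the trial history as indexing them by participant.

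The trial ends as soon as the vector of group sizes enters a prespecified set $\mathcal S$. We assume that $\mathcal S$ excludes $\bm0$, contains every vector with sum at least $n$, and is increasing: if $\bm x\in\mathcal S$ and $\bm x'\ge\bm x$, then $\bm x'\in\mathcal S$. A fixed trial size is the case $\mathcal S=\{\bm x:\sum_kx_k\ge n\}$. One may also stop early when some arm has attracted a given number of participants. The final group sizes are $\bm N=(N_0,\dots,N_K)$, and the final numbers of successes are $S_k=S_{k,N_k}$.

\subsection{Separable procedures}\label{sec:sep}

\begin{definition}[Separable procedure]
Let $\xi_0,\dots,\xi_K$ be random seeds with known laws, independent of each other and of the outcomes. Arm $k$ has real \emph{request times} $R_{k,1}\le\dots\le R_{k,n+1}$, where $R_{k,m}$ is a function of $\xi_k$ and $Y_{k,1},\dots,Y_{k,m-1}$. When the current group sizes are $\bm x$, a \emph{separable} procedure allocates the next participant to the arm with the smallest $R_{k,x_k+1}$. Ties go to the smallest label.
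\end{definition}

Requests are thus served in the lexicographic order $\prec$ of the pairs (time, arm). Request times refer to an internal clock, not to calendar time.

\begin{example}[Index procedures]\label{ex:index}
An index procedure chooses the arm with the largest $I_k(x_k,S_{k,x_k})$, for given real functions $I_k$, with ties going to the smallest label. It is separable, with
\begin{equation}\label{eq:index}
R_{k,m+1}=-\min_{0\le i\le m}I_k(i,S_{k,i}).
\end{equation}
Indeed, suppose the index procedure chooses $k$ at group sizes $\bm x$, and let $l\ne k$. For each $i\le x_k$, arm $k$ was chosen at a moment when it had $i$ participants and arm $l$ had some number $i'\le x_l$. Hence $(-I_k(i,S_{k,i}),k)\prec(-I_l(i',S_{l,i'}),l)\preceq(R_{l,x_l+1},l)$. Maximizing over $i$ gives $(R_{k,x_k+1},k)\prec(R_{l,x_l+1},l)$.

The class contains the cyclic play-the-winner rule, the Bayes-optimal rule for discounted successes (Gittins, 1979), MOSS, and the rule of M\'enard and Garivier (2017), which is both minimax and asymptotically optimal.
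\end{example}

\begin{example}[Weighted randomization]\label{ex:weight}
Suppose arm $k$ is chosen with probability proportional to a positive weight $w_k(x_k,S_{k,x_k})$. Let $\xi_k=(E_{k,i})_i$ consist of independent standard exponential variables, and put
\begin{equation}\label{eq:weight}
R_{k,m}=\sum_{i=1}^mE_{k,i}/w_k(i-1,S_{k,i-1}).
\end{equation}
By lack of memory, serving these requests gives the required allocation probabilities. Randomly reinforced urns and softmax rules are of this form. So is the DBCD of Hu and Zhang (2004) with target proportions proportional to $v(\theta_k)$ and tuning parameter $\kappa\ge0$, because its normalizing factors are common to all arms. We use the version
\begin{equation}\label{eq:dbcd}
w_k(m,s)=v\Big(\frac{s+1}{m+2}\Big)^{1+\kappa}(m+1)^{-\kappa}.
\end{equation}
\end{example}

\begin{example}[Delays and blocks]
In either example, let each arm ignore its own $d$ most recent outcomes. The procedure remains separable, and each allocation can be made without the outcomes of the preceding $d$ participants. This accommodates a known bounded delay, or allocation in blocks.
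\end{example}

\subsection{Independent pivots}\label{sec:piv}

Let $\Lambda$ be the time of the last request served, and let $J$ be the arm that made it. Both are recorded by the allocation algorithm. For a fixed pair $(\lambda,j)$ and $k\ne j$, define
\[
M_k(\lambda,j)=\#\{m:(R_{k,m},k)\prec(\lambda,j)\}.
\]
This is the number of participants that arm $k$ would recruit if it were run alone until time $\lambda$. Let $\PP_t$ denote the law of a single arm with success rate $t$. We avoid discreteness by using independent uniform variables $W_k,W_k'$ on $(0,1)$, and remove them in Remark~\ref{rem:jitter}.

\begin{definition}[Pivots]\label{def:piv}
Suppose $(\Lambda,J,\bm N)=(\lambda,j,\bm x)$ and $S_k=s_k$ are observed. Treating these values as constants, put
\begin{align*}
U_k(t)&=\PP_t(M_k(\lambda,j)<x_k)+W_k\PP_t(\mathcal E_k),&\mathcal E_k&=\{M_k(\lambda,j)=x_k\}\quad(k\ne j),\\
U_j(t)&=\PP_t(R_{j,x_j}>\lambda)+W_j\PP_t(\mathcal E_j),&\mathcal E_j&=\{R_{j,x_j}=\lambda\},
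\end{align*}
and, for every $k$,
\[
V_k(t)=\PP_t(S_{k,x_k}<s_k\mid\mathcal E_k)+W_k'\PP_t(S_{k,x_k}=s_k\mid\mathcal E_k).
\]
\end{definition}

The event $\mathcal E_k$ involves only $\xi_k$ and the first $x_k$ outcomes of arm $k$. By Bayes' rule,
\begin{equation}\label{eq:tilt}
\PP_t(S_{k,x_k}=s\mid\mathcal E_k)\propto t^s(1-t)^{x_k-s}\,\PP_{1/2}(S_{k,x_k}=s\mid\mathcal E_k).
\end{equation}
When $\mathcal E_j$ has probability zero, we fix a regular conditional distribution at $t=1/2$ and use \eqref{eq:tilt} for the other values of $t$.

A large $U_k(t)$ says that arm $k$ recruited faster than an arm with success rate $t$ usually does. A large $V_k(t)$ says that it had more successes than its recruitment explains. Definition~\ref{def:piv} appears to ignore that $\Lambda$ depends on the outcomes of every arm, and that the group sizes are tied together by $\mathcal S$. The main result states that no correction is needed for either.

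\begin{theorem}\label{thm:main}
For every separable procedure, every $K$, $n$ and $\mathcal S$, and every $\bm\theta$, the $2(K+1)$ variables
\[
U_0(\theta_0),\,V_0(\theta_0),\ \dots,\ U_K(\theta_K),\,V_K(\theta_K)
\]
are independent and uniformly distributed on $(0,1)$.
\end{theorem}

The proof rests on one observation. The law of $(\Lambda,J,\bm N)$ depends on an arm only through the marginal laws of its request times. We may therefore replace each arm by one whose request times are all driven by a single uniform variable. In that artificial trial, $U_k$ recovers the driving variable in distribution. The argument does not use that outcomes are binary, so the theorem holds for any real outcomes when the pivots are evaluated at the true one-arm laws.

\begin{remark}[Shared information]
Theorem~\ref{thm:main} can be applied conditionally on information that is independent of the competing arms. For instance, let the control have a fixed size and stay outside the queue, with its outcomes released at prespecified clock times. The weights of the experimental arms may then depend on the control outcomes released so far. This allows powers of the posterior probability of superiority over control, the type of weight used by Trippa et al.\ (2012). The experimental pivots are independent of the control data, and the ordinary binomial pivot serves for the control.
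\end{remark}

\subsection{Exact intervals and tests}\label{sec:tests}

Choose a function $r:(0,1)\to[0,1]$ in advance and combine the two pivots into
\begin{equation}\label{eq:Z}
Z_k(t)=r(t)\,\Phi^{-1}(U_k(t))+\sqrt{1-r(t)^2}\;\Phi^{-1}(V_k(t)).
\end{equation}
Section~\ref{sec:eff} gives suitable choices of $r$. The next definition combines the test of Dunnett (1955) with the device of Berger and Boos (1994), which is needed for the control success rate only.

\begin{definition}[Intervals and many-to-one bounds]\label{def:test}
Let $\mathcal C_k(\alpha)=\{t\in(0,1):|Z_k(t)|\le z_{\alpha/2}\}$. Fix a nonempty set $\mathcal A\subseteq\{1,\dots,K\}$ and $0<\gamma<\alpha$. Let $d$ be the upper $(\alpha-\gamma)$ quantile of $\max_{k\in\mathcal A}(G_k-G_0)/\sqrt2$, for independent standard normal $G_0,\dots,G_K$. For $k\in\mathcal A$, put
\[
D_k=\inf\{t'-t:\ t\in\mathcal C_0(\gamma),\ t'\in(0,1),\ Z_k(t')-Z_0(t)\le\sqrt2\,d\}.
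\]
\end{definition}

\begin{corollary}\label{cor:exact}
Under a separable procedure, the events $\{\theta_k\in\mathcal C_k(\alpha)\}$ are independent and each has probability exactly $1-\alpha$. Furthermore,
\[
\PP_{\bm\theta}(\theta_k-\theta_0\ge D_k\text{ for all }k\in\mathcal A)\ge1-\alpha.
\]
For any margins $\Delta_k$, rejecting $H_k:\theta_k-\theta_0\le\Delta_k$ when $D_k>\Delta_k$ therefore controls the familywise error rate in the strong sense.
\end{corollary}

Arms outside a comparison enter its calculation only through the observed pair $(\Lambda,J)$. Their success rates are neither estimated nor maximized over. Appendix~\ref{app:alg} gives the one-arm recursions.

\begin{remark}[Removing the auxiliary variables]\label{rem:jitter}
Taking the union of $\mathcal C_k(\alpha)$, and the infimum of $D_k$, over all values of the variables $W$ and $W'$ preserves exactness. The estimates behind Theorems~\ref{thm:length} and~\ref{thm:eff} are uniform in these variables, so both theorems also hold for the resulting procedures.
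\end{remark}

\section{Analysis of optimistic index and biased coin procedures}\label{sec:eff}

From now on the trial size is fixed at $n$. Consider the index
\begin{equation}\label{eq:opt}
I_k(m,s)=\frac sm+\beta_m,\qquad\beta_m=\sqrt{f(m)/m}\qquad(1\le m\le n),
\end{equation}
where $I_k(0,0)$ is a constant larger than all other index values. The choice $f\equiv c\log n$ with $c>0$ will be called the UCB procedure. MOSS is the choice $f(m)=\log^+\{n/((K+1)m)\}$. For these procedures we take $r\equiv1$. Then $Z_k$ is nonincreasing in $t$, and $\mathcal C_k(\alpha)$ is an interval.

\begin{theorem}\label{thm:length}
Let $m_*=\lceil n/(K+1)\rceil-1\ge1$. Suppose that, for constants $c>0$ and $B\ge1$ and all $m$ in range,
\[
0\le f(m-1)-f(m)\le c,\qquad f(m)\ge c\log^+\frac n{Bm},\qquad f(m_*)\le m_*.
\]
There is a constant $C$, depending only on $\alpha$, $c$ and $B$, such that for every arm and every realization of the trial
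\[
\operatorname{length}\mathcal C_k(\alpha)\le C/\sqrt{N_k}.
\]
\end{theorem}

For the UCB procedure with $c\log n\le m_*$ one can take $B=1$, so that $C$ depends on neither $n$ nor $K$. For MOSS one can take $c=1$ and $B=K+1$. Hence minimax-optimal participant benefit, exact coverage and length of the fixed-sample order can be had together, although stability fails.

For the DBCD \eqref{eq:dbcd} we assume that $v$ is positive and twice continuously differentiable on $[0,1]$, with $v'>0$. We take
\begin{equation}\label{eq:r}
r(t)^2=\frac{(1+2\kappa)\,e(t)^2}{1+2(1+\kappa)\,e(t)^2},\qquad e(t)=\frac{\sigma(t)v'(t)}{v(t)}.
\end{equation}

\begin{theorem}\label{thm:eff}
Consider the UCB procedure with $r\equiv1$, or the DBCD with \eqref{eq:r}. Fix $K$ and let $n\to\infty$.
\begin{enumerate}
\item[(a)] For every $\bm\theta$ and $k$, $\sqrt{N_k}\operatorname{length}\mathcal C_k(\alpha)\to2z_{\alpha/2}\,\sigma(\theta_k)$ in probability.
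\item[(b)] Let $\bar m=n/(K+1)$ and $\theta_k=\theta+\delta_k\sigma(\theta)/\sqrt{\bar m}$, for fixed $\theta\in(0,1)$ and $\delta_0,\dots,\delta_K$. Then $N_k/\bar m\to1$ in probability, and
\[
\big(\sqrt{\bar m}\,D_k/\sigma(\theta)\big)_{k\in\mathcal A}\ \xrightarrow{d}\ \big(\delta_k-\delta_0+G_k-G_0-\sqrt2\,d\big)_{k\in\mathcal A}.
\]
\end{enumerate}
\end{theorem}

The limit in (a) is that of the Wald interval. The limit in (b) is that of Dunnett's bounds at level $\alpha-\gamma$ in a balanced trial without adaptation, and $\gamma$ may be chosen arbitrarily small.

\section{Comparison with conditional exact tests}\label{sec:cx}

Under $H_0:\theta_1=\theta_0$, with the other success rates unknown, the likelihood shows that
\[
\Xi=\big(S_0+S_1,\ (N_k,S_k)_{k\ge2}\big)
\]
is sufficient. Call a test CX if its conditional rejection probability given $\Xi$ is at most $\alpha$ under $H_0$. For two arms, $\Xi$ is the total number of successes, so this is the direct extension of the test favored by Baas et al.\ (2024).

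\begin{theorem}\label{thm:cx}
Consider the UCB procedure, with ties broken by an ordering of the arms drawn uniformly at random before the trial. Fix $\theta\in(0,1)$ and $\delta>0$. Let $\Pi_{n,K}$ be the largest power of any CX test, randomized or not, at
\[
\theta_1=\theta+\frac{\delta\sigma(\theta)}{\sqrt{2\bar m}},\qquad\theta_0=\theta-\frac{\delta\sigma(\theta)}{\sqrt{2\bar m}},\qquad\theta_k=\theta\quad(k\ge2).
\]
Then $\limsup_{K\to\infty}\limsup_{n\to\infty}\Pi_{n,K}\le2\alpha$.
\end{theorem}

The reason is that $\Xi$ almost determines the absolute value of the estimated treatment effect, so only its sign is left to test. At the same alternative, Theorem~\ref{thm:eff}(b) with $\mathcal A=\{1\}$ gives the test of Corollary~\ref{cor:exact} the limiting power $\Phi(\delta-z_{\alpha-\gamma})$, for every $K$. With $\alpha=0.025$, $\gamma=0.001$ and $\delta=3.26$, this is $90\%$, against a limit of at most $5\%$ for all CX tests.

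\section{Discussion}\label{sec:disc}

We have shown that the exact analysis of a separable multi-arm trial reduces to one-arm calculations, and that the resulting pivots are as independent as those of separate experiments.

One lesson concerns the analysis. Conditioning is an effective way to remove the single nuisance parameter of a two-arm trial, but with many arms it can discard almost all the evidence. Under an index procedure that evidence is recorded in the group sizes, which the pivot $U_k$ uses directly.

A second lesson concerns the design. Exact inference does not require a stable procedure. Separability suffices, and it is compatible with Bayes optimality under discounting, with minimax optimality and with full randomization.

The results have limits. Thompson sampling and indices that depend on calendar time are not covered, nor are stopping boundaries based on a test statistic. The success rates of the arms being compared are assumed constant in time. Under weighted randomization the result depends on the recorded clock $\Lambda$ as well as on the counts. For the Gittins rule we have proved exactness but no bound on length, and we do not claim that the constant in Theorem~\ref{thm:length} is sharp.

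Future work could compare small-sample power numerically and optimize the combination of $U_k$ and $V_k$ for unstable procedures. The main open question is whether multi-arm Thompson sampling admits pivots of comparable accuracy.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Athreya, K.B., Karlin, S., 1968. Embedding of urn schemes into continuous time Markov branching processes and related limit theorems. Ann. Math. Statist. 39.

Audibert, J.-Y., Bubeck, S., 2009. Minimax policies for adversarial and stochastic bandits. COLT.

Baas, S., Jacko, P., Villar, S.S., 2024. Exact statistical analysis for response-adaptive clinical trials: A general and computationally tractable approach. arXiv:2407.01055.

Begg, C.B., 1990. On inferences from Wei's biased coin design for clinical trials. Biometrika 77.

Berger, R.L., Boos, D.D., 1994. P values maximized over a confidence set for the nuisance parameter. J. Amer. Statist. Assoc. 89.

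Chen, Y., Lu, J., 2026. Bandit allocational instability. arXiv:2602.07472.

Cule, M., Samworth, R., 2010. Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density. Electron. J. Stat. 4.

Duffield, N., Lund, C., Thorup, M., 2007. Priority sampling for estimation of arbitrary subset sums. J. ACM 54.

Dunnett, C.W., 1955. A multiple comparison procedure for comparing several treatments with a control. J. Amer. Statist. Assoc. 50.

Gittins, J.C., 1979. Bandit processes and dynamic allocation indices. J. R. Stat. Soc. B 41.

Hadad, V., Hirshberg, D.A., Zhan, R., Wager, S., Athey, S., 2021. Confidence intervals for policy evaluation in adaptive experiments. Proc. Natl. Acad. Sci. 118.

Halder, B., Sengupta, I., Chowdhury, K., Praharaj, S., Khamaru, K., 2026. Stabilizing bandits using regularization: Precise regret and a quantitative central limit theorem. arXiv:2603.10184.

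Han, Q., 2026. Thompson sampling: Precise arm-pull dynamics and adaptive inference. arXiv:2601.21131.

Han, Q., Khamaru, K., Zhang, C.-H., 2024. UCB algorithms for multi-armed bandits: Precise regret and adaptive inference. arXiv:2412.06126.

Hoeffding, W., 1963. Probability inequalities for sums of bounded random variables. J. Amer. Statist. Assoc. 58.

Howard, S.R., Ramdas, A., McAuliffe, J., Sekhon, J., 2021. Time-uniform, nonparametric, nonasymptotic confidence sequences. Ann. Statist. 49.

Hu, F., Zhang, L.-X., 2004. Asymptotic properties of doubly adaptive biased coin designs for multitreatment clinical trials. Ann. Statist. 32.

Jennison, C., Turnbull, B.W., 1983. Confidence intervals for a binomial parameter following a multistage test with application to MIL-STD 105D and medical trials. Technometrics 25.

Lov\'asz, L., Vempala, S., 2007. The geometry of logconcave functions and sampling algorithms. Random Structures Algorithms 30.

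M\'enard, P., Garivier, A., 2017. A minimax and asymptotically optimal algorithm for stochastic bandits. ALT.

Nair, Y., Janson, L., 2023. Randomization tests for adaptively collected data. arXiv:2301.05365.

Nie, X., Tian, X., Taylor, J., Zou, J., 2018. Why adaptively collected data have negative bias and how to correct for it. AISTATS.

Praharaj, S., Khamaru, K., 2025. On instability of minimax optimal optimism-based bandit algorithms. arXiv:2511.18750.

Robertson, D.S., Lee, K.M., L\'opez-Kolkovska, B.C., Villar, S.S., 2023. Response-adaptive randomization in clinical trials: From myths to practical considerations. Statist. Sci. 38.

Robertson, D.S., Wason, J.M.S., 2019. Familywise error control in multi-armed response-adaptive trials. Biometrics 75.

Rosenblatt, M., 1952. Remarks on a multivariate transformation. Ann. Math. Statist. 23.

Siegmund, D., 1978. Estimation following sequential tests. Biometrika 65.

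Trippa, L., et al., 2012. Bayesian adaptive randomized trial design for patients with recurrent glioblastoma. J. Clin. Oncol. 30.

Villar, S.S., Bowden, J., Wason, J., 2015. Multi-armed bandit models for the optimal design of clinical trials: Benefits and challenges. Statist. Sci. 30.

Weber, R., 1992. On the Gittins index for multiarmed bandits. Ann. Appl. Probab. 2.

Wei, L.J., Smythe, R.T., Lin, D.Y., Park, T.S., 1990. Statistical inference with data-dependent treatment allocation rules. J. Amer. Statist. Assoc. 85.

Whittle, P., 1980. Multi-armed bandits and the Gittins index. J. R. Stat. Soc. B 42.
\par\endgroup

\appendix
\section{Table of symbols}
\begin{center}
\begin{tabular}{lll}\hline
Symbol&Description&Section\\\hline
$\mathcal S$, $N_k$, $S_k$&Stopping set, final group size and final successes&\ref{sec:model}\\
$R_{k,m}$&Time of the $m$th request of arm $k$&\ref{sec:sep}\\
$\Lambda$, $J$&Time and arm of the last request served&\ref{sec:piv}\\
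$M_k(\lambda,j)$&Number of requests of arm $k$ that precede $(\lambda,j)$&\ref{sec:piv}\\
$U_k$, $V_k$&Uniform pivots of arm $k$&\ref{sec:piv}\\
$Z_k$, $\mathcal C_k$, $D_k$&Normal pivot, confidence set and lower bound for $\theta_k-\theta_0$&\ref{sec:tests}\\
$\beta_m$, $\bar m$&Exploration bonus and average group size&\ref{sec:eff}\\\hline
\end{tabular}
\end{center}

\section{Proofs}\label{app:proofs}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:exact}}

We use two standard facts. Let $X$ have distribution function $F$, let $W$ be an independent uniform variable, and put $F^*(X,W)=F(X-)+W\{F(X)-F(X-)\}$.
\begin{enumerate}
\item[(F1)] $F^*(X,W)$ is uniform.
\item[(F2)] If $X=g(\tilde U)$ with $g$ nondecreasing and $\tilde U$ uniform, then $(X,\tilde U)$ has the same law as $(X,F^*(X,W))$.
\end{enumerate}
For (F2), note that $g$ agrees almost everywhere with the quantile function of $F$. Given $X=x$, the variable $\tilde U$ is therefore uniform on $[F(x-),F(x)]$, which may be a single point.

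\begin{proof}[Proof of Theorem~\ref{thm:main}]
All probabilities and pivots are taken at the true parameter.

\emph{Step 1: the final event is a product.} Call $(j,\bm x)$ terminal if $x_j\ge1$, $\bm x\in\mathcal S$ and $\bm x-\bm e_j\notin\mathcal S$, where $\bm e_j$ is the $j$th unit vector. The pair $(J,\bm N)$ is always terminal. For a terminal pair,
\begin{equation}\label{eq:product}
\{J=j,\ \bm N=\bm x,\ \Lambda=\lambda\}=\{R_{j,x_j}=\lambda\}\cap\bigcap_{k\ne j}\{M_k(\lambda,j)=x_k\}.
\end{equation}
To see this, serve all requests in order without stopping. The right-hand side says that the $x_j$th request of arm $j$ has time $\lambda$, and that the group sizes just after serving it are $\bm x$. This is implied by the left-hand side. Conversely, on the right-hand side all earlier vectors of group sizes are at most $\bm x-\bm e_j$. As $\mathcal S$ is increasing, none of them belongs to $\mathcal S$, so the trial ends at $\bm x$.

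\emph{Step 2: the joint law of the pivots.} Let $\psi_k,\chi_k$ be bounded measurable functions on $[0,1]$. For fixed $(\lambda,j,\bm x)$, the pivot $U_k$ is a function of $W_k$ alone. Write $\bar\psi_k(\lambda,j,x_k)$ for the mean of $\psi_k(U_k)$ over $W_k$. By (F1), $V_k$ is uniform given $\mathcal E_k$, and it is independent of $W_k$. Condition on $R_{j,x_j}$ and use \eqref{eq:product} and the independence of the arms. This gives
\begin{equation}\label{eq:joint}
\EE\Big[\prod_k\psi_k(U_k)\chi_k(V_k)\Big]=\Sigma\cdot\prod_k\int_0^1\chi_k(u)\,du,
\end{equation}
where
\[
\Sigma=\sum_{(j,\bm x)\text{ terminal}}\int\bar\psi_j(\lambda,j,x_j)\prod_{k\ne j}\Big[\PP(M_k(\lambda,j)=x_k)\,\bar\psi_k(\lambda,j,x_k)\Big]\,\PP(R_{j,x_j}\in d\lambda).
\]

\emph{Step 3: an artificial trial.} Let $\tilde U_0,\dots,\tilde U_K$ be independent and uniform. Let $q_{k,m}$ be the quantile function of $-R_{k,m}$, and put $\tilde R_{k,m}=-q_{k,m}(\tilde U_k)$. Since $R_{k,m}\le R_{k,m+1}$, we have $q_{k,m}\ge q_{k,m+1}$ and hence $\tilde R_{k,m}\le\tilde R_{k,m+1}$. Serve these requests with the same stopping set, and mark the resulting quantities with a tilde. Identity \eqref{eq:product} holds for this trial too.

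By construction, $\tilde R_{k,m}$ has the law of $R_{k,m}$. The event
\[
\{M_k(\lambda,j)\ge m\}=\{(R_{k,m},k)\prec(\lambda,j)\}
\]
involves a single request time, so $\tilde M_k(\lambda,j)$ has the law of $M_k(\lambda,j)$. Both $\tilde M_k(\lambda,j)$ and $-\tilde R_{k,m}$ are nondecreasing functions of $\tilde U_k$. Fact (F2) therefore gives
\begin{align*}
\EE\big[\psi_k(\tilde U_k)\,\II(\tilde M_k(\lambda,j)=x_k)\big]&=\PP(M_k(\lambda,j)=x_k)\,\bar\psi_k(\lambda,j,x_k)\qquad(k\ne j),\\
\EE\big[\psi_j(\tilde U_j)\mid\tilde R_{j,x_j}=\lambda\big]&=\bar\psi_j(\lambda,j,x_j).
\end{align*}
By \eqref{eq:product} and independence, the term of $\Sigma$ indexed by $(j,\bm x)$ equals $\EE[\II(\tilde J=j,\tilde{\bm N}=\bm x)\prod_k\psi_k(\tilde U_k)]$. These events partition the sample space, so
\[
\Sigma=\EE\Big[\prod_k\psi_k(\tilde U_k)\Big]=\prod_k\int_0^1\psi_k(u)\,du.
\]
Together with \eqref{eq:joint}, this proves the theorem.
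\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
By Theorem~\ref{thm:main}, the variables $Z_k(\theta_k)$ are independent and standard normal. This gives the first claim. With probability at least $1-\gamma-(\alpha-\gamma)$, we have both $\theta_0\in\mathcal C_0(\gamma)$ and $Z_k(\theta_k)-Z_0(\theta_0)\le\sqrt2\,d$ for all $k\in\mathcal A$. On that event, $(t,t')=(\theta_0,\theta_k)$ is feasible in the definition of every $D_k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:length}}

We first record two monotonicity properties. Under \eqref{eq:opt}, and under \eqref{eq:dbcd} with increasing $v$, every request time is nonincreasing in the outcomes of its arm. Hence $U_k(t)$ is nonincreasing in $t$. By the monotone likelihood ratio in \eqref{eq:tilt}, so is $V_k(t)$.

For a single arm under \eqref{eq:opt}, write $\bar Y_i$ for the mean of its first $i$ outcomes. Put $I_i=\bar Y_i+\beta_i$, $\uI_m=\min_{1\le i\le m}I_i$ and $L=-\Lambda$. By \eqref{eq:index}, $R_{k,m+1}=-\uI_m$ for $m\ge1$. Let $N=N_k\ge2$. Request $N$ was served and request $N+1$ was not, so
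\begin{equation}\label{eq:level}
\uI_N\le L\le\uI_{N-1}.
\end{equation}
Definition~\ref{def:piv} gives, both for $k=J$ and for $k\ne J$,
\begin{equation}\label{eq:sandwich}
\PP_t(\uI_N>L)\le1-U_k(t)\le\PP_t(\uI_{N-1}\ge L)\le\PP_t(I_{N-1}\ge L),
\end{equation}
where $N$ and $L$ are held fixed inside $\PP_t$. We will use the maximal inequality of Hoeffding (1963),
\begin{equation}\label{eq:hoeff}
\PP_t\Big(\max_{i\le m}i(t-\bar Y_i)\ge y\Big)\le e^{-2y^2/m}\qquad(y>0),
\end{equation}
and its counterpart for the other tail.

\begin{lemma}\label{lem:min}
Under the conditions of Theorem~\ref{thm:length}, there is a function $\eta$, depending only on $c$ and $B$, such that $\eta(x)\to0$ as $x\to\infty$ and
\[
\PP_t(\uI_m\le t+\beta_m-x/\sqrt m)\le\eta(x)\qquad\text{for all }t\in(0,1),\ m\le n,\ x>0.
\]
\end{lemma}

\begin{proof}
For $j\ge0$, put $f_j=c\log^+(2^j/B)$ and consider the block $m2^{-j-1}<i\le m2^{-j}$. On this block $f(i)\ge f_j$, and $\beta_m\le2^{-j/2}\beta_i$ because $f$ is nonincreasing. We have $f_0=0$, and $1-2^{-j/2}\ge1/4$ for $j\ge1$. Hence $I_i\le t+\beta_m-x/\sqrt m$ implies
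\[
i(t-\bar Y_i)\ge\frac{ix}{\sqrt m}+i(\beta_i-\beta_m)\ge x\sqrt m\,2^{-j-1}+\tfrac14\sqrt{m2^{-j-1}f_j}.
\]
Apply \eqref{eq:hoeff} to each block and sum. The probability in the lemma is at most
\[
\eta(x)=\sum_{j\ge0}\exp\big(-x^22^{-j-1}-f_j/16\big).
\]
Since $\sum_je^{-f_j/16}<\infty$, dominated convergence gives $\eta(x)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Every arm receives a participant, and the case $N=1$ is trivial if $C\ge1$. Let $N\ge2$ and choose $x$ with $\eta(x)<\alpha/2$. If $t\in\mathcal C_k(\alpha)$, then $\alpha/2\le U_k(t)\le1-\alpha/2$. By \eqref{eq:sandwich},
\[
\PP_t(I_{N-1}\ge L)\ge\alpha/2\qquad\text{and}\qquad\PP_t(\uI_N\le L)\ge\alpha/2.
\]
Hoeffding's inequality and Lemma~\ref{lem:min} now give
\[
L-\beta_{N-1}-\sqrt{\frac{\log(2/\alpha)}{2(N-1)}}\ \le\ t\ \le\ L-\beta_N+\frac x{\sqrt N}.
\]

It remains to bound $\beta_{N-1}-\beta_N$. Some arm has at least $m_*+1$ participants, and \eqref{eq:level} for that arm gives $L\le1+\beta_{m_*}\le2$. The bonus is nonincreasing, so for arm $k$
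\begin{equation}\label{eq:beta}
\beta_N\le\uI_N\le L\le2.
\end{equation}
Consequently
\[
(\beta_{N-1}-\beta_N)^2\le\beta_{N-1}^2-\beta_N^2=\frac{f(N-1)-f(N)+\beta_N^2}{N-1}\le\frac{c+4}{N-1}.
\]
As $N-1\ge N/2$, the theorem holds with $C=x+\sqrt{\log(2/\alpha)}+\sqrt{2(c+4)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:eff}}

Let the true success rates $\theta_{k,n}$ converge to limits $\theta_k^*\in(0,1)$. Put $\zeta_k=Z_k(\theta_{k,n})$ and $t_k(u)=\theta_{k,n}+u\,\sigma(\theta_k^*)/\sqrt{N_k}$. By Theorem~\ref{thm:main}, the $\zeta_k$ are independent and standard normal. We verify three properties for each procedure.
\begin{enumerate}
\item[(P1)] For every $b$, $\sup_{|u|\le b}|Z_k(t_k(u))-\zeta_k+u|\to0$ in probability.
\item[(P2)] For all $a,\varepsilon>0$ there is $b$ such that, for large $n$ and with probability at least $1-\varepsilon$, we have $Z_k(t)\ge a$ for all $t\le t_k(-b)$ and $Z_k(t)\le-a$ for all $t\ge t_k(b)$.
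\item[(P3)] In the setting of part (b), $N_k/\bar m\to1$ in probability.
\end{enumerate}

These properties imply the theorem. By (P2), only bounded values of $u$ matter for $\mathcal C_k(\alpha)$. By (P1), its infimum and supremum are then $t_k(\zeta_k\mp z_{\alpha/2}+o_P(1))$, which proves (a).

For (b), write $t=t_0(u)$ and $t'=t_k(u')$ in Definition~\ref{def:test}. Feasibility forces $|Z_0(t)|\le z_{\gamma/2}$ and $Z_k(t')\le\sqrt2\,d+z_{\gamma/2}$. By (P2), $u$ is then bounded and $u'$ is bounded below, in probability. On bounded sets, (P1) turns the constraints into
\[
|\zeta_0-u|\le z_{\gamma/2}+o_P(1),\qquad u'-u\ge\zeta_k-\zeta_0-\sqrt2\,d+o_P(1).
\]
These can be met with bounded $u$ and $u'$, so large $u'$ do not affect the infimum. By (P3), $\sqrt{\bar m}(t'-t)/\sigma(\theta)=\delta_k-\delta_0+u'-u+o_P(1)$ on bounded sets. Taking the infimum proves (b).

\paragraph{The UCB procedure.}
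Let $\ell=c\log n$ and $\Omega=\max_{i\le n}\sqrt i\,|\bar Y_i-t|$. Applying \eqref{eq:hoeff} on dyadic blocks gives, for every $\varepsilon>0$,
\begin{equation}\label{eq:omega}
\PP_t(\Omega>\varepsilon\sqrt\ell)\le2(1+\log_2n)\,e^{-\varepsilon^2\ell}\to0.
\end{equation}
Fix $\rho\in(0,1)$. For $i<(1-\rho)m$ we have $I_i-I_m\ge(\rho\sqrt\ell/2-2\Omega)/\sqrt i$. By \eqref{eq:omega}, this is nonnegative for all such $i$ with probability tending to one. For $(1-\rho)m\le i\le m$ we have $I_m-I_i\le\bar Y_m-\bar Y_i$. Sample means form a reverse martingale, so Doob's inequality gives
\[
\PP_t\Big(\max_{(1-\rho)m\le i\le m}|\bar Y_i-\bar Y_m|>\frac\varepsilon{\sqrt m}\Big)\le\frac\rho{4\varepsilon^2(1-\rho)}.
\]
Letting $n\to\infty$ and then $\rho\to0$, we obtain
\begin{equation}\label{eq:runmin}
\sup_{t,\ m\le n}\PP_t(I_m-\uI_m>\varepsilon/\sqrt m)\to0\qquad\text{for every }\varepsilon>0.
\end{equation}

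For large $n$, inequality \eqref{eq:beta} holds for every arm; its proof needs only $N\ge1$. It gives $N=N_k\ge\ell/4\to\infty$ and $\beta_{N-1}-\beta_N=O(1/N)$. Insert \eqref{eq:runmin} into the left side of \eqref{eq:sandwich}, and apply the Berry--Esseen theorem to both sides. The result is
\[
U_k(t)=\Phi\Big(\frac{\sqrt N(L-\beta_N-t)}{\sigma(t)}\Big)+o(1),
\]
uniformly over realizations of the trial and over $t$ in compact subsets of $(0,1)$. Since $U_k(\theta_{k,n})$ is uniform, $\sqrt N(L-\beta_N-\theta_{k,n})$ is bounded in probability. Applying $\Phi^{-1}$ gives (P1). Property (P2) follows from (P1) because $Z_k$ is nonincreasing.

For (P3), let $l$ be an arm with the largest group size. By \eqref{eq:level} and \eqref{eq:omega}, with probability tending to one,
\[
\theta_{k,n}+(1-\varepsilon)\sqrt{\ell/N_k}\le L\le\theta_{l,n}+(1+\varepsilon)\sqrt{\ell/(N_l-1)}.
\]
Here $|\theta_{k,n}-\theta_{l,n}|=O(n^{-1/2})=o(\sqrt{\ell/N_l})$, and $\varepsilon$ is arbitrary. Hence $N_k/N_l\to1$ for every $k$, which gives (P3).

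\paragraph{The DBCD.}
We first study one arm. Put $h=v^{-(1+\kappa)}$, $\hat\theta_i=(i\bar Y_i+1)/(i+2)$ with $\hat\theta_0=1/2$, and $A_m=\sum_{i\le m}i^\kappa$. By \eqref{eq:weight}, the request times are $R_m=\sum_{i\le m}E_i\,i^\kappa h(\hat\theta_{i-1})$. Let $m\to\infty$ and $t_m\to t\in(0,1)$. Under $\PP_{t_m}$, define
\[
X_m=\frac{h(t_m)A_m-R_m}{m^{\kappa+1/2}},\qquad\mu_m=\EE[X_m\mid\bm Y],\qquad T_m=\frac{\sqrt m(\bar Y_m-t_m)}{\sigma(t_m)}.
\]
Expand $h$ to first order around $t_m$ in $\mu_m$. Since $\EE(\hat\theta_{i-1}-t_m)^2=O(1/i)$, the remainder has $L^1$ norm $O(m^{-\kappa-1/2}\sum_{i\le m}i^{\kappa-1})=o(1)$. The linear terms with $i\le\varepsilon m$ contribute $O(\varepsilon^{\kappa+1/2})$ in $L^1$. Donsker's theorem, applied to the other terms, gives
\[
(\mu_m,T_m)\xrightarrow{d}(\mu,T)=\Big(a\int_0^1u^{\kappa-1}\mathsf B_u\,du,\ \mathsf B_1\Big),\qquad a=|h'(t)|\,\sigma(t),
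\]
where $\mathsf B$ is a standard Brownian motion. Here $\operatorname{Var}\mu=2a^2/\{(\kappa+1)(2\kappa+1)\}$ and $\operatorname{Cov}(\mu,T)=a/(\kappa+1)$.

Given the outcomes, $X_m-\mu_m$ is a sum of independent centered exponential variables with coefficients $O(m^{-1/2})$. Its conditional variance is bounded away from zero and tends in probability to $\tau^2=h(t)^2/(2\kappa+1)$. Its conditional density $g_m$ is log-concave, being a convolution of log-concave densities. We use two published facts about such densities:
\begin{itemize}
\item a log-concave density on the line with variance $s^2$ is bounded by $1/s$ (Lov\'asz and Vempala, 2007, Lemma~5.5);
\item log-concave densities that converge in distribution to a law with a continuous density converge uniformly (Cule and Samworth, 2010, Proposition~2).
\end{itemize}
With Lindeberg's theorem, they show that $g_m$ is bounded and converges uniformly, in probability, to the $N(0,\tau^2)$ density $\phi_\tau$. For $x_m\to x$ and bounded continuous $\psi$ it follows that
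\begin{equation}\label{eq:llt}
\EE[\psi(T_m)\,g_m(x_m-\mu_m)]\to\EE[\psi(T)\,\phi_\tau(x-\mu)].
\end{equation}

Put $\omega^2=\tau^2+\operatorname{Var}\mu$. Since $a=(1+\kappa)h(t)e(t)$, the correlation $a/\{(\kappa+1)\omega\}$ equals $r=r(t)$ from \eqref{eq:r}, and $0<r<1$. We have shown that $X_m\xrightarrow{d}N(0,\omega^2)$. By \eqref{eq:llt}, the conditional law of $T_m$ given $X_m=x_m$ tends to $N(rx/\omega,1-r^2)$.

This covers the arm that makes the last request. For any other arm, the conditioning event is $\{R_m\le\lambda<R_{m+1}\}$, up to a null set. Given the outcomes, its probability equals $(m+1)^\kappa h(\hat\theta_m)$ times the conditional density of $R_{m+1}$ at $\lambda$. The factor $h(\hat\theta_m)$ is bounded and tends to $h(t)$, and replacing $m$ by $m+1$ changes the standardized quantities by $o(1)$. The conditional limit is therefore the same.

Now consider data $(\Lambda,N_k,S_k)=(\lambda_m,m,s_m)$ for which
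\[
x_m=\frac{h(t_m)A_m-\lambda_m}{m^{\kappa+1/2}}\to x,\qquad y_m=\frac{s_m-mt_m}{\sigma(t_m)\sqrt m}\to y.
\]
The limits just obtained give, whatever the values of $J$, $W_k$ and $W_k'$,
\begin{equation}\label{eq:scores}
\Phi^{-1}(U_k(t_m))\to\frac x\omega,\qquad\Phi^{-1}(V_k(t_m))\to\frac{y-rx/\omega}{\sqrt{1-r^2}},\qquad Z_k(t_m)\to y.
\end{equation}
They also show that $U_k$ tends to $0$ or $1$ if $x_m\to\pm\infty$, and that $V_k$ does so if $x_m$ is bounded and $y_m\to\pm\infty$.

Return to the trial. For $0<u\le1$, the convergence of $X_m$ gives
\[
R_{k,\lceil un\rceil}/n^{\kappa+1}\to(u/v(\theta_k^*))^{\kappa+1}/(\kappa+1)
\]
in probability. Let $\rho_k=v(\theta^*_k)/\sum_lv(\theta^*_l)$. If $N_k\ge(\rho_k+\varepsilon)n$, then some arm $l$ has $N_l<\rho_ln$, so that $R_{k,\lceil(\rho_k+\varepsilon)n\rceil}\le R_{l,\lceil\rho_ln\rceil}$. This has probability tending to zero. Hence $N_k/n\to\rho_k$ for all $k$, which includes (P3).

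The pivots are uniform at $t_m=\theta_{k,n}$, so the realized values of $x_m$ and $y_m$ are bounded in probability there. Moving $t_m$ to $t_k(u)$ changes $y_m$ by $-u+o_P(1)$ and $x_m$ by $-r\omega u+o_P(1)$, uniformly for bounded $u$. As \eqref{eq:scores} holds along every convergent sequence, it holds uniformly on bounded sets. This gives (P1).

The same move changes the two normal scores in \eqref{eq:scores} by $-ru+o_P(1)$ and $-\sqrt{1-r^2}\,u+o_P(1)$. For large $b$, both scores therefore exceed any given positive constant at $t_k(-b)$, with high probability. By monotonicity they exceed it at all smaller $t$, and so does $Z_k(t)$, because $r(t)+\sqrt{1-r(t)^2}\ge1$. The other tail is symmetric. This proves (P2).\qed

\subsection{Proof of Theorem~\ref{thm:cx}}

Let $K\ge3$, $\sigma=\sigma(\theta)$ and $\ell=c\log n$. We work under the law in which all success rates equal $\theta$. By (P3), which holds for each ordering of the arms, $N_k/\bar m\to1$. Anscombe's theorem then gives
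\[
T=\frac{\sqrt{\bar m/2}}{\sigma}\Big(\frac{S_1}{N_1}-\frac{S_0}{N_0}\Big)\xrightarrow{d}G\sim N(0,1).
\]
A Taylor expansion shows that the likelihood ratio of the alternative is $\Gamma=\exp(\delta T-\delta^2/2+o_P(1))$. Both $\Gamma$ and its limit in distribution have mean one, so $\Gamma$ is uniformly integrable. Let $\mathcal F=\{J\ge2\}$. By symmetry, $\PP(\mathcal F^c)=2/(K+1)$.

\emph{Step 1: on $\mathcal F$, the statistic $\Xi$ determines $|T|$ asymptotically.} Write $I^{(k)}=S_k/N_k+\sqrt{\ell/N_k}$ for the final index of arm $k$. The last participant of an arm changes its index by $O_P(1/n)$. Hence \eqref{eq:level} gives $I^{(k)}\ge L-O_P(1/n)$ for all $k$.

For $k\ne J$ we have $(R_{k,N_k},k)\prec(\Lambda,J)\prec(R_{k,N_k+1},k)$, so that $R_{k,N_k}<R_{k,N_k+1}$. The running minimum of the index thus decreased at the last step, and $I^{(k)}=-R_{k,N_k+1}\le L$. It follows that $I^{(k)}=L+O_P(1/n)$ for all $k\ne J$. At least one of the arms $2,\dots,K$ differs from $J$, so
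\[
\hat L=\min_{k\ge2}I^{(k)}=L+O_P(1/n).
\]

Both $\hat L$ and $M=N_0+N_1=n-\sum_{k\ge2}N_k$ are functions of $\Xi$. So is $Q=(M\hat L-S_0-S_1)/\sqrt\ell$. On $\mathcal F$ we have $S_k=N_k\hat L-\sqrt{\ell N_k}+O_P(1)$ for $k=0,1$. Therefore $Q=\sqrt{N_0}+\sqrt{N_1}+O_P(1)$, and
\begin{align*}
(\sqrt{N_1}-\sqrt{N_0})^2&=2M-Q^2+O_P(\sqrt n),\\
\frac{S_1}{N_1}-\frac{S_0}{N_0}&=\frac{\sqrt\ell\,(\sqrt{N_1}-\sqrt{N_0})}{\sqrt{N_0N_1}}+O_P(1/n).
\end{align*}
Define $H=\{\ell\,(2M-Q^2)^+/(2\sigma^2\bar m)\}^{1/2}$, a function of $\Xi$. Since $T=O_P(1)$, $N_k/\bar m\to1$ and $\ell/\sqrt n\to0$, we obtain $(H-|T|)\,\II(\mathcal F)\to0$ in probability.

\emph{Step 2: the bound on power.} Let $\varphi$ be the rejection function of a CX test, and fix $b>0$. Split the sample space into $\{|T|>b\}$, $\{|T|\le b\}\cap\mathcal F^c$ and $\{|T|\le b\}\cap\mathcal F$. By Step~1 and uniform integrability,
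\[
\EE[\varphi\,\Gamma]\le\PP(|G+\delta|>b)+\frac{2e^{\delta b}}{K+1}+\EE\big[\varphi\,e^{\delta\min(H,b)-\delta^2/2}\big]+o(1),
\]
where the $o(1)$ term does not depend on $\varphi$. As $H$ is a function of $\Xi$ and $\EE[\varphi\mid\Xi]\le\alpha$, the last expectation is at most
\[
\alpha\,\EE\big[e^{\delta\min(H,b)-\delta^2/2}\big]\le\alpha\,\EE\big[e^{\delta|G|-\delta^2/2}\big]+\frac{2e^{\delta b}}{K+1}+o(1).
\]
Finally, $\EE[e^{\delta|G|-\delta^2/2}]=2\Phi(\delta)\le2$. Hence
\[
\limsup_{n\to\infty}\Pi_{n,K}\le2\alpha+\frac{4e^{\delta b}}{K+1}+\PP(|G+\delta|>b).
\]
Let $K\to\infty$ and then $b\to\infty$.\qed

\section{Algorithm and computation time}\label{app:alg}

Consider an index procedure and an observed clock value $\lambda$, and let $\lhd$ stand for $<$ or $\le$. For arm $k$, compute
\[
a_0(0)=\II(-I_k(0,0)\lhd\lambda),\qquad a_m(s)=\II(-I_k(m,s)\lhd\lambda)\,\{a_{m-1}(s)+a_{m-1}(s-1)\},
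\]
for $1\le m\le N_k$ and $0\le s\le m$, with terms outside the range set to zero. By \eqref{eq:index}, $a_m(s)$ counts the outcome sequences of length $m$ with $s$ successes for which $R_{k,m+1}\lhd\lambda$. Hence
\begin{align*}
\PP_t(R_{k,m+1}\lhd\lambda,\ S_{k,m}=s)&=a_m(s)\,t^s(1-t)^{m-s},\\
\PP_t(R_{k,m}\lhd\lambda,\ S_{k,m}=s)&=\{a_{m-1}(s)+a_{m-1}(s-1)\}\,t^s(1-t)^{m-s}.
\end{align*}
Every probability in Definition~\ref{def:piv} is obtained from these expressions at $m=N_k$ by sums, differences and ratios. The coefficients do not depend on $t$. They take $O(\sum_kN_k^2)=O(n^2)$ arithmetic operations for all arms together, whatever the number of arms. Each evaluation of $Z_k(t)$ then takes $O(N_k)$ operations.

Under weighted randomization, one arm is a continuous-time Markov chain on the $O(N_k^2)$ states $(m,s)$ with $m\le N_k$. It moves to $(m+1,s+1)$ at rate $t\,w_k(m,s)$ and to $(m+1,s)$ at rate $(1-t)\,w_k(m,s)$. Its forward equations, solved up to time $\lambda$, give the probabilities in Definition~\ref{def:piv}. For arm $J$, the conditional law of the successes is proportional to the rates of flow into the states $(N_J,s)$ at time $\lambda$.

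\end{document}
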